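\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[T1]{fontenc}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\C}{\mathbf C}
\newcommand{\A}{\mathbf A}
\newcommand{\Gm}{\mathbf G_m}
\newcommand{\Qb}{\overline{\Q}}
\newcommand{\OO}{\mathscr O}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fe}{\mathfrak e}
\newcommand{\ff}{\mathfrak f}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fs}{\mathfrak s}
\newcommand{\lam}{\lambda}
\newcommand{\eps}{\epsilon}
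\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Av}{Av}

\title[Exceptional characters for $p$-adic heights]{On the exceptional characters for $p$-adic heights on CM abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $B$ be a simple self-dual CM abelian variety of root number $-1$ over a CM field $E$. Burungale and Disegni proved, under conditions on $p$, that the cyclotomic $p$-adic height of $B$ is non-zero at the anticyclotomic characters outside an unspecified set which is not Zariski dense. We bound this set and show that it is usually empty. In the tower attached to a split prime of degree one above any $p$, an exceptional character has order $O((p^2N\ff)^{1+\eps})$, where $\ff$ is the conductor of the Hecke character of $B$ and the constant is effective. For a density one set of varieties $B$, and for a density one set of their ordinary primes, the whole anticyclotomic $\Z_p^d$-extension has no exceptional character, and Schneider's conjecture holds over each of its layers.
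\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and statements of the main results}

Let $B$ be an abelian variety over a number field $E$, with dual $B^\vee$, and let $p$ be a prime. Once the Hodge filtrations of $B$ above $p$ have been split, the cyclotomic logarithm gives a height pairing
\begin{equation}\label{HP}
B(E')_\Q\times B^\vee(E')_\Q\to\Q_p
\end{equation}
over each finite extension $E'$ of $E$ \cite{MT,Za,Ne1}. For potentially ordinary $B$ and the unit root splittings, Schneider's conjecture \cite{Sc} predicts that \eqref{HP} is non-degenerate. No positivity is available, and it is already difficult to show that the pairing is not zero. For CM elliptic curves over $\Q$ this was done by Bertrand \cite{Be}.

Suppose that $K=\End^0_E(B)$ is a CM field of degree $2\dim B$. Each Hodge filtration then has a unique $K$-stable splitting, and we always use this one. It is the unit root splitting when the reduction is potentially ordinary. Fix embeddings $K\subset\Qb\subset\C$ and $\Qb\subset\Qb_p$. For a finite-order character $\chi$ of $\Gal(E^{\rm ab}/E)$, put
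$B(\chi)=(B(E^{\rm ab})_\Q\otimes_K\Qb(\chi))^{\Gal(E^{\rm ab}/E)}$. The pairings \eqref{HP} have components
\begin{equation}\label{HPchi}
B(\chi)\times B^\vee(\chi^{-1})\to\Qb_p .
\end{equation}

Burungale and Disegni \cite{BD} showed that, for self-dual $B$ of root number $-1$, the pairing \eqref{HPchi} is generically non-zero along anticyclotomic towers. Their theorem does not locate the exceptions, nor does it say how they vary with $p$ or $B$. In this paper we give an effective bound for the exceptions which is polynomial in $p$ and in the conductor of $B$, and we prove that in most cases there are none.

\subsection{Effective non-vanishing of $p$-adic heights}
From now on $E$ is a CM field, $F$ is its maximal totally real subfield, $d=[F:\Q]$, and $\eta$ is the quadratic character of $E/F$.

\subsubsection*{Assumptions}
Let $\lam$ be the Hecke character of $B$ and let $\ff$ be its conductor. We assume throughout that $\lam$ is \emph{self-dual}:
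\begin{equation}\label{sd}
\lam|_{F_\A^\times}=\eta|\cdot|^{-1}.
\end{equation}
Then $L(s,\lam)$ has a functional equation centred at $s=1$, with a sign $w(\lam)$. Our main concern is the case
\begin{equation}\label{sign}
w(\lam)=-1 .
\end{equation}
To pass from non-vanishing to non-degeneracy we also need the usual condition for Kolyvagin's method to apply:
\begin{equation}\label{JL}
\text{$d$ is odd, or $\lam_v$ does not factor through $N_{E_v/F_v}$ for some finite non-split $v$.}
\end{equation}

\subsubsection*{Exceptional characters}
Let $\Gamma^-\cong\Z_p^d$ be the Galois group of the anticyclotomic $\Z_p^d$-extension of $E$. For a set $S$ of primes of $F$ above $p$ which split in $E$, let $\Gamma^-_S$ be its largest torsion-free quotient unramified outside $S$. If \eqref{sign} holds, then $w(\lam\chi)=-1$ for all finite-order characters $\chi$ of $\Gamma_S^-$.

We call such a $\chi$ \emph{exceptional} if the pairing \eqref{HPchi} is zero or if $L'(1,\lam\chi)=0$. If \eqref{JL} holds and $\chi$ is not exceptional, then \eqref{HPchi} is a non-degenerate pairing of one-dimensional spaces (Theorem \ref{rank}).

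\begin{thm}\label{MT}
For each $\eps>0$ there is an effectively computable $C=C(E,\eps)$ with the following property. Let $B$ satisfy \eqref{sd} and \eqref{sign}. Let $p$ be any prime, and let $\wp\mid p$ be a prime of $F$ which splits in $E$ and has $F_\wp=\Q_p$. Then every exceptional character $\chi$ of $\Gamma^-_\wp$ satisfies
\[
\ord\chi\le C\,(p^2N\ff)^{1+\eps}.
\]
\end{thm}

Thus for a given $B$ and all large $p$, no character of order greater than $p^2$ is exceptional.

For these $\wp$, \cite[Theorem 1.1]{BD} says that \eqref{HPchi} vanishes for only finitely many $\chi$. It assumes that $B$ is potentially ordinary above $p$, that $E/F$ is ramified, and that $p\nmid 2D_Fh_E^-$. Let $K^*\subset E$ be the reflex field of $B$, and let $\mathscr P$ be the set of primes which split completely in $K^*$. By \cite[Lemma 2.1]{BD}, the ordinarity assumption forces $p\in\mathscr P$. So when $E=K^*$, every $\wp$ allowed in \cite{BD} is covered by Theorem \ref{MT}.

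\subsection{Towers without exceptional characters}
In analytic rank one we can dispose of the small characters too, and treat towers of any dimension.

\begin{thm}\label{MT2}
Let $B$ satisfy \eqref{sd} and \eqref{sign}, and suppose that $L'(1,\lam)\ne0$.
\begin{enumerate}
\item For all $p\in\mathscr P$ outside a set with $O_B(T^{1-1/(2d)})$ elements up to $T$, no character of $\Gamma^-$ is exceptional.
\item Let $\wp$ run over the primes of $F$ of degree one above primes of $\mathscr P$, and write $\wp\OO_E=\fp\bar\fp$. For all but finitely many $\wp$ with $\lam(\fp)+\lam(\bar\fp)\ne1$, no character of $\Gamma^-_\wp$ is exceptional.
\item If $[K^*:\Q]>2$, then all the groups $\Gamma_\wp^-$, with $\wp$ of degree one above a prime of $\mathscr P$, together have only finitely many exceptional characters.
\end{enumerate}
\end{thm}

If \eqref{JL} holds and $p$ is as in (1), it follows that Schneider's conjecture is true for $B$ over every finite layer $E'$ of the anticyclotomic $\Z_p^d$-extension, and that $\dim_KB(E')_\Q=[E':E]$.

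\subsection{An arithmetic application}
Theorem \ref{MT} comes from a criterion in which no tower appears.

\begin{thm}\label{MT3}
For each $\eps>0$ there is an effectively computable $C=C(E,\eps)$ such that, if $B$ satisfies \eqref{sd} and
\begin{equation}\label{big}
\dim B\ge C\,(N\ff)^{1/3+\eps},
\end{equation}
then $\ord_{s=1}L(s,\lam)\le1$. If moreover $w(\lam)=-1$, the $p$-adic height on $B(E)$ is non-zero for every $p$. If \eqref{big} and \eqref{JL} hold, it is non-degenerate for every $p$.
\end{thm}

The typical size of $\dim B$ is $(N\ff)^{1/2-o(1)}$, which leads to the next result. In particular, the analytic rank hypothesis of Theorem \ref{MT2} almost always holds.

\begin{thm}\label{MT4}
Order the self-dual characters of $E$ of a given root number by $N\ff$.
\begin{enumerate}
\item For a subset of density one, \eqref{JL} holds, $\ord_{s=1}L(s,\lam)\le1$, and the $p$-adic height on $B(E)_\Q$ is non-degenerate for all $p$.
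\item Fix $\wp$ as in Theorem \ref{MT} and let the root number be $-1$. For a subset of density one, no character of $\Gamma^-_\wp$ is exceptional.
\end{enumerate}
\end{thm}

\begin{remark}
One expects \eqref{HPchi} to be non-zero for every $\chi$ whenever \eqref{sign} holds. We do not prove this. If $L'(1,\lam)=0$, the case $\chi=1$ would already require a point of infinite order in analytic rank at least three. For such $B$ we cannot exclude characters of order $p$ or $p^2$, and we do not improve on \cite{BD} for $\wp$ of higher degree.

The exponent $1/3$ in \eqref{big} cannot be lowered below $1/4$. Take $E=kF$, with $k$ imaginary quadratic and $F$ real quadratic, and take a self-dual character $\lam_0$ of $k$ which has root number $-1$, as does its twist by $E/k$. Let $\chi$ run through an anticyclotomic $\Z_p$-tower of $k$, with $p$ split. Then $\lam=(\lam_0\chi)\circ N_{E/k}$ has a multiple central zero, and $\dim B\asymp(N\ff)^{1/4}$.
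\end{remark}

\subsection{Context and strategy of proof}
For CM elliptic curves over $\Q$, generic non-vanishing was deduced by Rubin \cite[Appendix]{AH} from the theorems of Bertrand, Gross--Zagier and Rohrlich \cite{Ro}. Jia \cite{Ji} extended Rohrlich's theorem to all imaginary quadratic fields. Both \cite{Ro} and \cite{Ji} fix the set of ramified primes and use the $p$-adic Roth theorem, which is ineffective. The proof in \cite{BD} uses Katz $p$-adic $L$-functions instead.

We return to Rubin's outline, and first show that $L'(1,\lam\chi)\neq0$ forces \eqref{HPchi} to be non-zero. This step is only a tool here. It combines the Gross--Zagier formula \cite{YZZ}, applied with an auxiliary character as in \cite{BD}, with a transcendence argument in the manner of Bertrand. For a related use of the $p$-adic analytic subgroup theorem, see \cite{BSW}.

The main work is to control $L'(1,\lam\chi)$ uniformly. Like Rohrlich we average over Galois conjugates, and like Chinta \cite{Ch} we insert a mollifier. Roth's theorem is replaced by a product-set argument of the kind used for subgroups of residue rings in \cite{BKS}. That argument gives too little information about ideals of very small norm. Our mollifier is therefore supported on $(\log N\ff)^{O(1)}$-smooth ideals, which removes these terms with a power-saving error.

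Theorem \ref{MT2} rests on the indivisibility of a fixed Heegner point by large primes, an idea used for elliptic curves in \cite{MN}. The obstruction comes from anomalous primes in the sense of Mazur \cite{Maz}, and we show that these are rare.

\section{Proofs}

In \S\S\ref{sec:cm}--\ref{sec:L}, implied constants are effective and depend only on $E$ and on the small parameters $\eps,\delta$.

\subsection{CM theory}\label{sec:cm}
By a \emph{self-dual character} we mean an algebraic Hecke character $\lam$ of $E$ which satisfies \eqref{sd} and whose infinity type is a CM type $\Sigma\subset\Hom(E,\Qb)$. We view it as a function on ideals prime to $\ff$, and put
\[
Q=Q(\lam)=(N\ff)^{1/2}.
\]
The ideal $\ff$ is stable under complex conjugation and is divisible by all primes ramified in $E/F$. We have $|\lam(\fa)|=N\fa^{1/2}$ and $\lam(\bar\fa)=\overline{\lam(\fa)}$, and $\lam(\fb\OO_E)=\eta(\fb)N_F\fb$ for ideals $\fb$ of $F$. The value $\lam((a))$ is a root of unity times $a^\Sigma=\prod_{\sigma\in\Sigma}\sigma(a)$. The Galois conjugates of $\lam$ are self-dual, with the same conductor and root number.

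By Casselman's theorem \cite[\S2.5]{CCO}, $\lam$ belongs to a simple CM abelian variety $B_\lam/E$, and its values generate the field $K$. A \emph{ring class character} is a finite-order Hecke character $\chi$ trivial on $F_\A^\times$. Let $E_\chi$ be the field it cuts out. The $\chi$-part of ${\rm Res}_{E_\chi/E}B_\lam$ has CM by $K(\chi)$ and is isogenous to a power of $B_{\lam\chi}$. Heights are compatible with Weil restriction, so \eqref{HPchi} is the pairing of this abelian variety at the trivial character.

\begin{lm}\label{nu}
There is a number field $K_0$, depending only on $E$, with the following properties. Let $\mathcal C$ be the ray class group of $E$ modulo $\ff$, divided by the classes of ideals of $F$. Then $|\mathcal C|\ll Q^{1+\eps}$, and $\lam$ induces a homomorphism
\[
\nu\colon\mathcal C\to\mu_\infty K_0^\times/K_0^\times\cong\Q/\Z .
\]
Let $m=m(\lam)$ be its order, and put $\rho(\fa)=1/\varphi(\ord\nu(\fa))$. Then $\dim B_\lam\ll m$, and the average over the conjugates of $\lam$ under $\Gal(\Qb/K_0)$ satisfies
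\begin{equation}\label{av}
\Av\lam(\fa)\ll\rho(\fa)\,N\fa^{1/2}.
\end{equation}
\end{lm}

\begin{proof}
Choose ideals $\fa_i$ representing the $h$ ideal classes of $E$, with $\fa_i^h=(a_i)$. Let $K_0$ be generated by the conjugates of $E$ and by the $h$-th roots of the $a_i^\Sigma$, for all $i$ and all CM types $\Sigma$. If $\fa=a\fa_i$, then $\lam(\fa)^h$ is a root of unity times $(a^ha_i)^\Sigma$. Hence $\lam(\fa)=k\zeta$ with $k\in K_0^\times$ and $\zeta\in\mu_\infty$, and $\nu$ is well defined. Its image is cyclic, so $[KK_0:K_0]\le m$.

Put $\fc=\ff\cap\OO_F$. Then $N_F\fc\ge Q$, so $|\mathcal C|\le h\,|(\OO_E/\ff)^\times|/|(\OO_F/\fc)^\times|\ll Q^{1+\eps}$.

The image of $\Gal(\Qb/K_0)$ in $\widehat\Z^\times$ contains the units congruent to $1$ modulo some fixed $n_0$. Let $\zeta$ have order $n$. Its average over these units is a product over the prime powers $\ell^j\,\|\,n$. For $\ell\nmid n_0$ the factor is $\mu(\ell^j)/\varphi(\ell^j)$. For $\ell\mid n_0$ it vanishes unless $\ell^j\mid n_0$. So the average is $O(1/\varphi(n))$. As $\ord\nu(\fa)$ divides $n$, this gives \eqref{av}.
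\end{proof}

\subsection{Heights and logarithms}
We use the $p$-adic analytic subgroup theorem (\cite[Theorem 1]{Mat}, \cite[Theorem 2.2]{FP}). Let $G$ be a commutative algebraic group over $\Qb$ and $W\subset\Lie G$ a $\Qb$-subspace. If $g\in G(\Qb)$ is $p$-adically close to the identity and $\log g\in W\otimes\C_p$, then $g$ lies in an algebraic subgroup $H$ over $\Qb$ with $\Lie H\subset W$.

\begin{prop}\label{transc}
Let $B/E$ have an action, up to isogeny, of a CM field $K\subset\Qb$ of degree $2\dim B$. If $B(E)$ is infinite, then \eqref{HPchi} is non-zero for $\chi=1$ and every $p$.
\end{prop}

\begin{proof}
We may assume that $\OO_K$ acts on $B$. Let $k\in\OO_K$ act on $B^\vee$ by $k^\vee$, and let $e\in K\otimes\Qb$ be the idempotent of the given embedding. The N\'eron--Tate pairing is non-degenerate and $K$-balanced. So there are $P\in B(E)$ and $P^\vee\in B^\vee(E)$ with $\langle eP,P^\vee\rangle_{\rm NT}\ne0$. We show that $\langle eP,P^\vee\rangle_p\neq0$.

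Recall the description of the height by biextensions \cite{MT,Za}. For each $\sigma\colon E\to\Qb\subset\Qb_p$, the Hodge splitting gives a locally analytic function $s_\sigma$ on the $\Qb_p$-points of the Poincar\'e biextension of $B^\sigma\times B^{\sigma\vee}$. It is additive for both group laws and satisfies $s_\sigma(cx)=s_\sigma(x)+\log_pc$ for scalars $c$, where $\log_pp=0$. As the splitting is $K$-stable, $s_\sigma$ respects the identification of the fibres over $(ka,b)$ and $(a,kb)$. The local heights away from $p$ are rational multiples of logarithms of primes. Hence, up to normalisation,
\begin{equation}\label{biext}
\langle a,b\rangle_p\equiv\sum_\sigma s_\sigma(x_\sigma)\pmod{\log_p\Qb^\times}
\end{equation}
for any algebraic points $x_\sigma$ above $(\sigma a,\sigma b)$.

The field $K$ acts on $\Lie B^\sigma$ and $\Lie B^{\sigma\vee}$ through complementary types. Let $(D_\sigma,P_\sigma,P_\sigma^\vee)$ be whichever of $(B^\sigma,\sigma P,\sigma P^\vee)$ and $(B^{\sigma\vee},\sigma P^\vee,\sigma P)$ has $e\Lie D_\sigma=0$. Put $D=\prod D_\sigma$, $\mathbf P=(P_\sigma)$ and $\mathbf P^\vee=(P^\vee_\sigma)$.

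Let $G$ be the extension of $D$ by $T=\Hom(\OO_K,\Gm)$ whose pushout along $k\in\OO_K$ is the extension attached to $k\mathbf P^\vee$. A point of $G$ above $a$ is an additive family $(x_k)_{k\in\OO_K}$ of points of the biextension above $(a,k\mathbf P^\vee)$. The ring $\OO_K$ acts on $G$ by $k'(x_k)=(x_{k'k})$. Applying $\sum s_\sigma$ to the $x_k$ gives an equivariant homomorphism
\[
s\colon G(\Qb_p)\to\Hom(\OO_K,\Qb_p)=\Lie T\otimes\Qb_p ,
\]
whose differential is a retraction onto $\Lie T\otimes\Qb_p$.

Since $e\Lie G\subset\Lie T$, we have $e\circ ds=ds\circ e=e$ on $\Lie G$. The linear form $\omega(u)=ds(u)(e)$ is therefore defined over $\Qb$, and its restriction to $\Lie T$ is evaluation at $e$. After replacing $P$ and $P^\vee$ by multiples, we can lift $\mathbf P$ to a point $\widetilde P\in G(\Qb)$ close to the identity. By \eqref{biext},
\[
\langle eP,P^\vee\rangle_p=\omega(\log\widetilde P)+\sum_{j=1}^nb_j\log_pu_j
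\]
with $b_j,u_j\in\Qb$, and we may take the $u_j$ close to $1$.

Suppose that this is zero. Then a multiple of $(\widetilde P,u_1,\dots,u_n)$ lies in a connected subgroup $H\subset G\times\Gm^n$ whose Lie algebra is killed by $(\omega,b_1,\dots,b_n)$. Let $D'$ be the image of $H$ in $D$, and let $\Xi\subset\OO_K\oplus\Z^n$ be the group of characters trivial on $H\cap(T\times\Gm^n)$. Then $(e,b_1,\dots,b_n)\in\Xi\otimes\Qb$.

For $(k,*)\in\Xi$, the image of $H$ splits the extension attached to $k\mathbf P^\vee$ over $D'$. So $k\mathbf P^\vee$ restricts to zero on $D'$. As $D'$ contains a multiple of $\mathbf P$, we get
\[
0=\langle\mathbf P,k\mathbf P^\vee\rangle_{\rm NT}=[E:\Q]\,\langle kP,P^\vee\rangle_{\rm NT}.
\]
By linearity $\langle eP,P^\vee\rangle_{\rm NT}=0$, a contradiction.
\end{proof}

\subsection{Ideals in subgroups of ring class groups}
In this subsection and the next, all ideals are integral and prime to $\ff$. Call $\fa$ \emph{primitive} if it is prime to $\bar\fa$. Every ideal of $E$ is uniquely the product of a primitive ideal, its \emph{primitive part}, and an ideal of $F$. Let $\Omega(\fa)$ be the number of prime factors of $\fa$, counted with multiplicity.

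\begin{lm}\label{class}
Each class of $\mathcal C$ contains $O(1+X/Q)$ primitive ideals of norm at most $X$.
\end{lm}

\begin{proof}
Fix $\fa_0$ in the class. Write each ideal in question as $\fa=a\fb\fa_0$, with $a\equiv1\bmod\ff$ and $\fb$ a fractional ideal of $F$, and put $u=a/\bar a$. For two distinct such ideals we have $(u/u')=\fa\bar\fa'(\bar\fa\fa')^{-1}\neq(1)$. So $(u/u'-1)\bar\fa\fa'$ is a non-zero integral ideal divisible by $\ff$, and $N_{E/\Q}(u-u')\ge Q^2/X^2$. All conjugates of $u$ and $u'$ lie on the unit circle. Hence $|u-u'|\ge2^{1-d}Q/X$ in a fixed complex embedding, and the bound follows.
\end{proof}

\begin{lm}\label{count}
Suppose that $m\ge Q^{2/3+\delta}$ and that $Q$ is large, and put $R=Q^{1/10000}$.
\begin{enumerate}
\item For $R\le X\le Q^{4/3}$,
\[
\sum_{\fa\ {\rm primitive},\ N\fa\le X}\rho(\fa)\ll X^{1/2}Q^{\eps-\delta/10000}.
\]
\item For $2\le X\le R$, $t\ge1$ and any ideal $\fe$,
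\[
\sum_{\fa\ {\rm primitive},\ N\fa\le X,\ \Omega(\fa)\le t}\rho(\fe\fa)\ll(4\log Q)^tX^{0.35}.
\]
\end{enumerate}
\end{lm}

\begin{proof}
Take $\fe=(1)$ in case (1). For $n\mid m$, let $\mathcal A_n$ be the set of $\fa$ in the sum with $\ord\nu(\fe\fa)=n$.

Choose at random one prime of $E$ above each split prime of $F$. A primitive ideal with $j$ distinct prime factors is composed of chosen primes with probability $2^{-j}$. So for some choice, the set $\mathcal A'_n\subset\mathcal A_n$ of ideals composed of chosen primes has size $\gg Q^{-\eps}|\mathcal A_n|$ in case (1), and at least $2^{-t}|\mathcal A_n|$ in case (2).

A product of $k$ elements of $\mathcal A_n'$ is primitive of norm at most $X^k$. The map $\nu^n$ is constant on these products, so they lie in at most $n|\mathcal C|/m$ classes. Let $\tau$ bound the number of ordered factorisations of such a product into $k$ ideals. Lemma \ref{class} gives
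\begin{equation}\label{prod}
|\mathcal A'_n|^k\ll\tau\,n\,Q^{1/3-\delta+\eps}(1+X^k/Q),
\end{equation}
with a constant independent of $k$.

In case (1), let $k$ be least with $X^k\ge Q^{2/3}$. Then $k\le10000$ and $X^k\le Q^{4/3}$. So $\tau\ll Q^\eps$ and $Q^{1/3}(1+X^k/Q)\le2X^{k/2}$. Thus $|\mathcal A_n|\ll nQ^{\eps-\delta/k}X^{1/2}$. We conclude because $\sum_{n\mid m}n/\varphi(n)\ll Q^\eps$.

In case (2), the terms with $n>X$ contribute $O(\log X)$, as there are $O(X)$ ideals in all. For $n\le X$, take $k=\lfloor\log Q/\log X\rfloor$. Then $10000\le k\le2\log Q$, $X^k\le Q<X^{k+1}$ and $\tau\le k^{kt}$. By \eqref{prod},
\[
|\mathcal A_n|\ll(2k)^t(XQ^{1/3})^{1/k}\ll(4\log Q)^tX^{0.34}.
\]
It remains to use $\sum_{n\le X}1/\varphi(n)\ll\log X$.
\end{proof}

\subsection{Non-vanishing of Hecke $L$-functions}\label{sec:L}
Define $r\in\{0,1\}$ by $w(\lam)=(-1)^r$.

\begin{prop}\label{analytic}
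For each $\delta>0$ there is an effective $C_\delta$, depending also on $E$, such that if
\begin{equation}\label{large}
m(\lam)\ge C_\delta\,Q(\lam)^{2/3+\delta},
\end{equation}
then $L^{(r)}(1,\lam^\tau)\ne0$ for some Galois conjugate $\lam^\tau$ of $\lam$.
\end{prop}

\begin{proof}
Since $m\ll Q^2$, we may assume that $Q$ is large. The functional equation gives
\[
L^{(r)}(1,\lam)=2\sum_\fn\frac{\lam(\fn)}{N\fn}V\Big(\frac{N\fn}Q\Big),\qquad
V(y)=\frac1{2\pi i}\int_{(2)}\gamma(s)y^{-s}\frac{ds}{s^{1+r}},
\]
where $\gamma(s)=(|D_E|^{1/2}(2\pi)^{-d})^s\,\Gamma(1+s)^d$. We have $V(y)\ll_A(1+|\log y|)(1+y)^{-A}$ for every $A>0$.

\emph{Step 1: the mollifier.} Put $z=(\log Q)^{100}$ and $Y=Q^{1/4}$, and keep $R=Q^{1/10000}$. Call an ideal \emph{smooth} if the primes of $F$ below its factors all have norm at most $z$, and \emph{rough} if they all have norm greater than $z$. Since $z^{1/200}=(\log Q)^{1/2}$,
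\begin{equation}\label{rankin}
\sum_{\fb\subset\OO_F\ {\rm smooth}}N_F\fb^{-1+1/200}\le\exp\big(O(z^{1/200}\log\log z)\big)\ll Q^\eps .
\end{equation}
Let $M(\lam)=\sum\mu(\fm)\lam(\fm)/N\fm$, the sum being over smooth $\fm$ with $N\fm\le Y$. It suffices to prove that
\[
\mathcal S:=\tfrac12\Av\big(M(\lam)L^{(r)}(1,\lam)\big)=\sum_\fn\frac{\Av\lam(\fn)}{N\fn}\,b(\fn)
\]
is not zero. Here
\[
b(\fn)=\sum_{\fm\mid\fn,\ \fm\ {\rm smooth},\ N\fm\le Y}\mu(\fm)\,V\Big(\frac{N\fn}{Q\,N\fm}\Big).
\]
The terms with $N\fn>Q^{4/3}$ are negligible, even in absolute value. For the others $b(\fn)\ll Q^\eps$. If $\fn=\fa\fb$, with $\fa$ primitive and $\fb$ an ideal of $F$, then by \eqref{av}
\[
\Av\lam(\fn)/N\fn\ll\rho(\fa)N\fa^{-1/2}N_F\fb^{-1}.
\]
Below, $c>0$ is a constant depending only on $\delta$.

\emph{Step 2: error terms.} By Lemma \ref{count}(1), the $\fn$ whose primitive part has norm greater than $R$ contribute $O(Q^{-c})$.

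Write each remaining $\fn$ as $\fs\fr\fb$, with $\fs$ smooth, $\fr$ rough and primitive, and $\fb$ a rough ideal of $F$. If $N\fs>Y$, then the quotient of $\fs$ by its primitive part is a smooth ideal of $F$ of norm at least $(Y/R)^{1/2}>Q^{1/10}$. By \eqref{rankin} these terms contribute $O(R^{1/2}Q^{\eps-1/2000})=O(Q^{-c})$.

\emph{Step 3: the sum over $\fb$.} We are left with the pairs $(\fs,\fr)$ such that $N\fs\le Y$ and the primitive part of $\fs\fr$ has norm at most $R$. The rough ideal $\fb$ is unrestricted, and $\fm$ runs over all divisors of $\fs$. Therefore
\[
\sum_\fb\frac{\eta(\fb)}{N_F\fb}\,b(\fs\fr\fb)
=\frac1{2\pi i}\int_{(2)}\gamma(s)\Big(\frac Q{N\fr}\Big)^sg_\fs(s)L_z(1+2s)\frac{ds}{s^{1+r}}.
\]
Here $g_\fs(s)=\sum_{\fm\mid\fs}\mu(\fm)(N\fm/N\fs)^s$, and $L_z(s)$ is $L(s,\eta)$ without its Euler factors at the primes which divide $\ff$ or have norm at most $z$.

Move the contour to ${\rm Re}\,s=-1/400$. On that line $L_z(1+2s)\ll Q^\eps(1+|s|)^d$ by \eqref{rankin}, so the new integral is $O(Q^\eps(YR/Q)^{1/400})$. The sum of $N(\fs\fr)^{-1/2}$ over our pairs is $O(R^{1/2}\log Q)$. So the new integrals contribute $O(Q^{-c})$ in total.

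For the residue at $s=0$, note that $g_\fs(0)$ is $1$ if $\fs=(1)$ and $0$ otherwise, and that $g_\fs'(0)=-\Lambda(\fs)$, with $\Lambda$ the von Mangoldt function. Also $L_z(1)\gg Q^{-\eps}$ and $L_z'(1)/L_z(1)\ll\log\log Q$. We obtain
\begin{equation}\label{main}
\frac{\mathcal S}{L_z(1)}=(\log Q)^r\big(1+O(\mathcal S_1)\big)+O\big(r(\log\log Q+\mathcal S_2)\big)+O(Q^{-c}),
\end{equation}
where, with the same ranges of summation,
\[
\mathcal S_1=\sum_{\fr\ne(1)}\frac{\rho(\fr)}{N\fr^{1/2}},\qquad
\mathcal S_2=\sum_{\fs,\fr}\frac{\Lambda(\fs)\rho(\fs\fr)}{N(\fs\fr)^{1/2}}.
\]

\emph{Step 4: small ideals.} Let $\fr\ne(1)$ be rough, and let $\fa$ be either $\fr$ or $\fr$ times a prime. Then $N\fa>z$, and if $N\fa\le X$ then $\Omega(\fa)\le t:=2\log X/\log z$. For this $t$ we have $(4\log Q)^t\le X^{0.03}$. Lemma \ref{count}(2) and dyadic summation give, uniformly in $\fe$,
\begin{equation}\label{rough}
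\sum_{\fa}\rho(\fe\fa)N\fa^{-1/2}\ll z^{-0.12},
\end{equation}
where $\fa$ runs over the primitive ideals of this form with $N\fa\le R$. In particular $\mathcal S_1=o(1)$.

We split $\mathcal S_2$ into three parts. The sum of $\Lambda(\fs)N\fs^{-1/2}$ over the smooth $\fs$ other than split primes is $O(\log z)$, so by \eqref{rough} with $\fe=\fs$ these $\fs$ contribute $O(\log z)$. The terms with $\fs$ a split prime and $\fr\ne(1)$ contribute $O(z^{-0.12}\log z)$, by \eqref{rough} with $\fa=\fs\fr$. Finally let $\fr=(1)$ and let $\fs$ be a split prime. By Lemma \ref{count}(2) with $t=1$, the range $X/2<N\fs\le X$ contributes
\[
\ll X^{-1/2}\min(X,X^{0.35}\log Q)\log z\ll(\log Q)^{10/13}\log z,
\]
and there are $O(\log z)$ such ranges. Hence $\mathcal S_2=o(\log Q)$, and \eqref{main} shows that $\mathcal S\neq0$ for large $Q$.
\end{proof}

\begin{cor}\label{tower}
For each $\eps>0$ there are $\delta>0$ and an effective $C(E,\eps)$ such that $\lam\chi$ satisfies \eqref{large} whenever $\lam$ is self-dual, $\wp$ is as in Theorem \ref{MT}, and $\chi$ is a character of $\Gamma^-_\wp$ of order $p^n>C(E,\eps)(pQ)^{2+2\eps}$.
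\end{cor}

\begin{proof}
The character $\chi$ kills $p^n$-th powers, so $Q(\lam\chi)\ll Qp^{n+1}$. Its order modulo $K_0^\times$ is at least $p^n/|\mu(K_0)|$, which exceeds $m(\lam)\ll Q^{1+\eps}$. Hence $m(\lam\chi)\gg p^n$. It is thus enough that $p^{n}$ exceed a suitable multiple of $(pQ)^{(2+3\delta)/(1-3\delta)}$.
\end{proof}

\subsection{Auxiliary characters}
We compute root numbers with an additive character of $E_\A/(E+F_\A)$. At a split place of $F$, the local root number of a self-dual character is then $1$. The characters of $\Gamma_S^-$ are ring class characters, and they are trivial at all non-split places because $\Gamma^-_S$ is torsion-free. So twisting by them changes neither $w(\lam)$ nor the validity of \eqref{JL}.

Let $v$ be an inert prime at which $\lam$ is unramified, and let $\xi$ be a ring class character with conductor exponent $a$ at $v$. The root number of $\xi_v$ is $1$ by Fr\"ohlich--Queyrut \cite{FQ}, and the unitary part of $\lam_v$ is the unramified quadratic character. So twisting by $\xi$ multiplies the root number at $v$ by $(-1)^a$.

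\begin{lm}\label{aux}
Suppose that $w(\lam)=-1$. Let $\ell$ be a prime which splits completely in $E$ and does not divide $|\mu(E)|$. There is a ring class character $\xi$ of $\ell$-power order such that $\lam\xi$ satisfies \eqref{JL} and $L(1,\lam\xi)\ne0$.
\end{lm}

\begin{proof}
Choose a prime $v$ of $F$, prime to $\ell\ff$, whose Frobenius in $E(\mu_\ell)/F$ is complex conjugation. It is inert in $E$, and $\ell\mid Nv+1$. The maximal compact subgroup of $E_{\A^\infty}^\times/F_{\A^\infty}^\times$ meets $E^\times/F^\times$ in a group isomorphic to $\mu(E)$. So there is a ring class character $\xi_1$ of $\ell$-power order which is tamely ramified of order $\ell$ at $v$ and trivial at the other non-split places. Then $w(\lam\xi_1)=+1$, and $\lam\xi_1$ satisfies \eqref{JL} at $v$ because $\xi_{1,v}^2\ne1$.

Let $\xi$ be the product of $\xi_1$ and a character of large order of the tower attached to a prime above $\ell$. By Corollary \ref{tower} and Proposition \ref{analytic}, some conjugate of $\lam\xi$ has non-zero central value. The vanishing of a critical Hecke $L$-value is Galois invariant \cite{Bl}, so $L(1,\lam\xi)\neq0$.
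\end{proof}

\subsection{The Gross--Zagier formula}\label{sec:GZ}
Write $\theta(\psi)$ for the automorphic representation of ${\rm GL}_2$ over $F$ induced from a Hecke character $\psi$ of $E$. The next statement is known.

\begin{thm}\label{rank}
Suppose that $\lam$ satisfies \eqref{sd} and \eqref{JL}, and that $\ord_{s=1}L(s,\lam)=r\le1$. Then $\dim_KB_\lam(E)_\Q=r$.
\end{thm}

\begin{proof}
This is the theorem of Gross--Zagier, Kolyvagin--Logachev and Zhang \cite{Zh}, in the generality of \cite{YZZ,Ne2}. We recall how it applies. The representation $\theta(\lam)$ has trivial central character, and by \eqref{JL} it is supercuspidal somewhere if $d$ is even. So by \cite[Theorem B]{FH} there is a CM extension $E_1\ne E$ of $F$ over which its $L$-function has a simple central zero. The associated abelian variety $A/F$ does not acquire CM over $E_1$. By \cite[Theorem 1.2]{YZZ} and \cite[Theorem 3.2]{Ne2}, $A(E_1)_\Q$ is spanned over $\End^0A$ by a non-zero Heegner point, on which $\Gal(E_1/F)$ acts by $-w(\lam)$. Hence $A(F)_\Q$ has dimension $r$. Finally $A_E$ is isogenous to $B_\lam$, and $A$ is isogenous to its twist by $\eta$.
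\end{proof}

Now let $w(\lam)=-1$, and let $\lam'=\lam\xi$ be as in Lemma \ref{aux}. Following \cite[\S2.6]{BD}, write $\xi=\chi_0^*/\chi_0$, where $\chi_0$ has finite order and $\chi_0^*(t)=\chi_0(\bar t)$. Put $\psi=\lam\chi_0^{-1}$ and $\sigma=\theta(\psi)$. For every ring class character $\chi$,
\begin{equation}\label{factor}
L(s-\tfrac12,\sigma_E\otimes\chi_0\chi)=L(s,\lam\chi)\,L(s,\lam'\chi^{-1}).
\end{equation}
For $\chi=1$ the root number is $-1$. The local root numbers then determine a tower $X$ of Shimura curves over $F$, with a CM point $x$, and $\sigma$ corresponds to a simple quotient $A$ of its Jacobian. Put $M=\End^0A\subset\Qb$; we may assume that $\OO_M$ acts on $A$. Let $\pi_A$ be the $M$-rational representation formed by the parametrisations $\phi\colon X\to A$. The Heegner points are
\[
P_\chi(\phi)=\int_{\Gal(E^{\rm ab}/E)}\phi(x)^t\otimes\chi_0\chi(t)\,dt\ \in A(E^{\rm ab})_\Q\otimes_M\Qb .
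\]
We have $\phi(x)^t=(t\phi)(x)$ for $t\in E^\times_{\A^\infty}$. We use two consequences of \cite[Theorems 1.2 and 1.3]{YZZ}.
\begin{itemize}
\item[(a)] If $L'(\frac12,\sigma_E\otimes\chi_0)\ne0$, then $P_1\ne0$.
\item[(b)] If $P_\chi\ne0$, then $L'(\frac12,\sigma_E\otimes\chi_0\chi)\ne0$, and the same holds for all Galois conjugates of $(\sigma,\chi_0\chi)$.
\end{itemize}

\begin{prop}\label{points}
Suppose that $w(\lam)=-1$ and $L'(1,\lam)\neq0$. Then $B_\lam(E)$ is infinite, and $L'(1,\lam^\tau)\ne0$ for every conjugate $\lam^\tau$.
\end{prop}

\begin{proof}
By \eqref{factor} and (a) we have $P_1\ne0$, and (b) gives the second assertion. Let $H$ be the field cut out by $\chi_0$. The component of ${\rm Res}_{H/E}A$ in which $P_1$ takes its values has $L$-function $L(s,\lam)L(s,\lam')$. So by Faltings's isogeny theorem, $B_\lam(E)$ or $B_{\lam'}(E)$ is infinite. The second group is finite by Theorem \ref{rank}.
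\end{proof}

Applying this to $\lam\chi$, and using Proposition \ref{transc} and \S\ref{sec:cm}, we get the following.

\begin{cor}\label{crit}
Suppose that $w(\lam)=-1$. A character $\chi$ of $\Gamma^-_S$ is not exceptional as soon as $L'(1,(\lam\chi)^\tau)\neq0$ for one conjugate $(\lam\chi)^\tau$.
\end{cor}

\subsection{Heegner points modulo $p$}
The type $\Sigma$ is induced from a primitive CM type $\Sigma^*$ of $K^*$. Let $p\in\mathscr P$ be prime to $\ff$, let $\mathfrak w\mid p$ be a prime of $\Qb$, and let $\fp\mid p$ be a prime of $E$. Exactly one embedding $K^*\to\Qb$ pulls $\mathfrak w$ back to $\fp\cap K^*$, and $\mathfrak w$ divides $\lam(\fp)$ if and only if that embedding lies in $\Sigma^*$. So every $\wp\mid p$ splits as $\fp\bar\fp$, and exactly one of $\lam(\fp)$, $\lam(\bar\fp)$ is a unit at $\mathfrak w$.

\begin{prop}\label{modp}
Suppose that $w(\lam)=-1$ and $L'(1,\lam)\ne0$. The following holds for all but finitely many $p\in\mathscr P$. Let $S$ be a set of primes of $F$ above $p$, and suppose that there is a prime $\mathfrak w\mid p$ of $\Qb$ with
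\begin{equation}\label{na}
\lam(\fp)\not\equiv1\pmod{\mathfrak w}\quad\text{for all primes $\fp$ of $E$ above $S$.}
\end{equation}
Then no character of $\Gamma_S^-$ is exceptional.
\end{prop}

\begin{proof}
Fix characters $\xi_0,\dots,\xi_d$ as in Lemma \ref{aux}, for $d+1$ different primes $\ell$. For each of them form the data of \S\ref{sec:GZ}, and choose by (a) a morphism $\phi\colon X_U\to A$, of some level $U$, with $P_1(\phi)\ne0$. Let $H$ be the class field of $U\cap E_{\A^\infty}^\times$. Let $\OO$ be the ring of integers of a number field containing $M$ and the values of $\psi$ and $\chi_0$. The point
\[
y=\sum_{t\in\Gal(H/E)}\phi(x)^t\otimes\chi_0(t)\in A(H)\otimes_{\OO_M}\OO
\]
has infinite order. After discarding finitely many $p$, we may assume the following for all $d+1$ sets of data:
\begin{itemize}
\item $p$ is unramified in $E$, prime to $|\mu(E)|$ and to all conductors, and $A(H)[p]=0$;
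\item for $\wp\mid p$ we have $U_\wp={\rm GL}_2(\OO_{F_\wp})$, with $E_\wp$ embedded diagonally;
\item $y$ is non-zero modulo every prime of $\OO$ above $p$.
\end{itemize}

For $\wp\in S$, let $\fp$ be the prime above it for which $\lam(\fp)$ is a unit at $\mathfrak w$. The orders of the $\xi_i$ are coprime. So by \eqref{na}, the congruence $\lam\xi_i(\fp)\equiv1$ holds for at most one $i$. As $|S|\le d$, we can choose $\lam'=\lam\xi_i$ so that
\[
e_S=\prod_{\wp\in S}(1-\lam(\fp)^{-1})(1-\lam'(\fp)^{-1})
\]
is a unit at $\mathfrak w$. From now on $\OO$ is localised at $\mathfrak w$.

We next derive the usual norm relation. Fix $\wp\in S$ and put $q=N\wp$, $\alpha=\psi(\fp)$, $t_\fp={\rm diag}(p,1)$ and $t_{\bar\fp}={\rm diag}(1,p)$. Work in the Kirillov model of $\sigma_\wp$ for an unramified additive character $\mathbf e$. The normalised spherical vector is sent by $1-\alpha^{-1}t_{\bar\fp}$ to the function $u(a)=(\alpha/q)^{v(a)}1_{\OO_{F_\wp}}(a)$. For $n\ge1$ put
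\[
u_n=\alpha^{-n}\begin{pmatrix}1&1\\0&1\end{pmatrix}t_\fp^nu,\qquad\text{so that}\qquad
u_n(a)=q^{-n}\mathbf e(a)(\alpha/q)^{v(a)}1_{p^{-n}\OO_{F_\wp}}(a).
\]
Summing over $b\in(\OO_{F_\wp}/p^n)^\times$, we find
\begin{equation}\label{norm}
\sum_b{\rm diag}(b,1)\,u_n=(1-\alpha^{-1}t_\fp)\,u .
\end{equation}

Let $\phi_n$ be obtained from $\phi$ by replacing the spherical vector by $u_n$ at each $\wp\in S$. It is an $\OO$-linear combination of translates of $\phi$. So $z_n=\phi_n(x)$ lies in $A(H_n)\otimes_{\OO_M}\OO$, where $H_n$ is defined like $H$, but with $\OO_{F_\wp}^\times(1+p^n\OO_{E_\wp})$ at the primes of $S$. The group $\Gal(H_n/H)$ is the quotient of $\prod_{\wp\in S}(\OO_{F_\wp}/p^n)^\times$ by a subgroup of order dividing $[\OO_E^\times:\OO_F^\times]$, which is prime to $p$.

A character $\chi$ of $\Gamma^-_S$ factors through some $\Gal(H_n/E)$. Put
\[
y_\chi=\sum_{t\in\Gal(H_n/E)}z_n^t\otimes\chi_0\chi(t)\in A(HE_\chi)\otimes_{\OO_M}\OO[\chi].
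\]
We have $\alpha\chi_0(\fp)=\lam(\fp)$ and $\alpha\chi_0(\bar\fp)=\lam'(\fp)$. So \eqref{norm} shows that $y_1$ is a unit multiple of $e_Sy$. As $\chi$ has $p$-power order, $y_\chi\equiv y_1\pmod{\mathfrak w}$.

Since $HE_\chi/H$ is a $p$-extension, $A(HE_\chi)[p]=0$. It follows that $A(HE_\chi)/A(H)$ has no $p$-torsion either, so $y$ remains non-zero modulo $\mathfrak w$ over $HE_\chi$. Therefore $y_\chi$ is a non-zero element of a torsion-free module, and $P_\chi\ne0$. By (b) and \eqref{factor}, $L'(1,\lam\chi)\ne0$. Corollary \ref{crit} completes the proof.
\end{proof}

\subsection{Two density estimates}

\begin{lm}\label{anom}
The number of $p\in\mathscr P$, $p\le T$, such that $\lam(\fp)\equiv1\pmod{\mathfrak w}$ for some $\fp$ and $\mathfrak w$ above $p$, is $O_\lam(T^{1-1/n})$, where $n=[K^*:\Q]$.
\end{lm}

\begin{proof}
The prime $\fq=\fp\cap K^*$ has norm $p$; let $f\le2d$ be the residue degree of $\fp$. Write $\fq\fc=(x)$, with $\fc$ in a fixed finite set of integral ideals and all conjugates of $x$ of size $O(T^{1/n})$. Write $\fc^h=(c)$.

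The numbers $\lam(\fp)^h$ and $(x^h/c)^{f\Sigma^*}$ generate the same ideal and have the same complex absolute values. So they have the same $e$-th power, for a fixed $e$. Regard $x^{hef\Sigma^*}-c^{ef\Sigma^*}$ as a polynomial in the $n$ coordinates of $x$, and let $g$ be the product of its Galois conjugates. Then $p$ divides both $N(x)$ and $g(x)$. The polynomials $N$ and $g$ are coprime, since no linear factor of $N$ divides $g$. There are finitely many possible $(\fc,f)$, and for each of them $x$ determines $p$.

We now apply the geometric sieve \cite[Theorem 3.3]{Bh}. The number of points of $\Z^n$ of size $O(Z)$ which lie on a given subscheme of codimension two modulo some prime $p>Z'$ is $O(Z^n/(Z'\log Z')+Z^{n-1})$. Take $Z=Z'=T^{1/n}$.
\end{proof}

The next proof follows the classical treatment of Carmichael's function \cite{EPS}.

\begin{lm}\label{density}
Fix $p$ and $\eps>0$. There are $\gg T^2$ self-dual characters of each root number with $Q\le T$. All but $o(T^2)$ of them satisfy \eqref{JL} and have $m\ge T^{1-\eps}$ and $m_p\le T^\eps$, where $m_p$ is the $p$-part of $m$.
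\end{lm}

\begin{proof}
Fix a self-dual character $\lam_0$ of a given CM type. The others of that type with $Q\le T$ have the form $\lam_0\chi$, where $\chi$ is a character of the ring class group $\mathcal C_\fc$ of some conductor $\fc\subset\OO_F$ with $N\fc\ll T$. Each of $m$ and $\ord\chi$ divides a fixed multiple of the other. Put $n_v=Nv-\eta(v)$.

Let $\fc$ be squarefree and prime to a suitable fixed ideal. Every character of the group $(\OO_E/\fc)^\times/(\OO_F/\fc)^\times\cong\prod_{v\mid\fc}\Z/n_v$ extends to a ring class character, if we allow ramification at one fixed split prime. Summing $\prod_{v\mid\fc}(n_v-1)$ over $\fc$ gives $\gg T^2$ characters. Twisting by a fixed $\xi_1$ as in Lemma \ref{aux} reverses their root numbers. This proves the first assertion.

For general $\fc$, let $\fc_1$ be the product of the primes of degree one which divide $\fc$ and are unramified in $E$. Let $h_\fc\ll T\log\log T$ be the order of $\mathcal C_\fc$, $h_{\fc,p}$ its $p$-part, and $e_\fc$ its exponent. Then
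\[
\log\frac{h_\fc h_{\fc,p}}{e_\fc}\ll1+\log N(\fc/\fc_1)+\sum_{v,v'\mid\fc_1,\ v\ne v'}\log\gcd(n_v,n_{v'})+\sum_{v\mid\fc_1}\ord_p(n_v)\log p .
\]
The mean of $\log N(\fc/\fc_1)$ over $\fc$ is bounded. By Brun--Titchmarsh, the sum of $1/Nv$ over the $v$ of degree one with $Nv\ll T$ and $k\mid n_v$ is $O(\log\log T/\varphi(k))$. Since $\sum_k\Lambda(k)/\varphi(k)^2$ and $\sum_j1/\varphi(p^j)$ converge, the right-hand side has mean $O((\log\log T)^2)$.

Hence $h_\fc h_{\fc,p}/e_\fc\le T^{\eps/2}$ outside a set of $O(T(\log\log T)^2/\log T)$ conductors, which carry $o(T^2)$ characters. For the other $\fc$, at most $kh_\fc/e_\fc$ characters have order dividing a given $k\mid e_\fc$. So only $O(T^{1-\eps/3})$ of them have order $O(T^{1-\eps})$. This proves the assertions on $m$ and $m_p$.

If \eqref{JL} fails, then $\chi_v^2=1$ at every odd inert prime where $\lam_0$ is unramified. Write $\fc=\fc'\fc''$, where $\fc''$ is the part supported at these primes. There are $O(\tau(\fc'')N\fc')$ such $\chi$, with $\tau$ the divisor function. The possible $\fc'$ have density zero, and $\sum\tau(\fc'')(N\fc'')^{-2}$ converges. So the total is $o(T^2)$.
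\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem \ref{MT}]
Suppose that the order of $\chi$ exceeds the stated bound. By Corollary \ref{tower} and Proposition \ref{analytic}, some conjugate of $\lam\chi$ has non-zero central derivative. Now apply Corollary \ref{crit}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MT2}]
Part (1) follows from Proposition \ref{modp} and Lemma \ref{anom}.

For (2), put $a=\lam(\fp)+\lam(\bar\fp)$, and assume that $p\ge7$ is unramified in $K$. Suppose that \eqref{na} fails for $S=\{\wp\}$ and every $\mathfrak w$. Then $p$ divides
\[
(1-\lam(\fp))(1-\lam(\bar\fp))=p+1-a .
\]
So $(a-1)/p$ is an algebraic integer whose conjugates have absolute value at most $(2\sqrt p+1)/p<1$. Hence $a=1$. Thus Proposition \ref{modp} applies whenever $a\ne1$ and $p$ is large.

For (3), suppose that $a=1$. Then $k=\Q(\lam(\fp))$ is imaginary quadratic. By the description of the primes dividing $\lam(\fp)$ given before Proposition \ref{modp}, $\Gal(\Qb/k)$ stabilises $\Sigma^*$. So $\Sigma^*$ is induced from a quadratic subfield of $K^*$. As it is primitive, $[K^*:\Q]=2$. Therefore, if $[K^*:\Q]>2$, only finitely many $\wp$ have exceptional characters, and each has finitely many by Theorem \ref{MT}.
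\end{proof}

\begin{proof}[Proof of Theorem \ref{MT3}]
By Lemma \ref{nu}, \eqref{big} implies \eqref{large} with $\delta=2\eps$. So $L^{(r)}(1,\lam^\tau)\ne0$ for one $\tau$. It then holds for all $\tau$, by \cite{Bl} if $r=0$ and by Proposition \ref{points} if $r=1$. If $r=1$, Propositions \ref{points} and \ref{transc} show that the component of the height at each embedding of $K$ is non-zero. Under \eqref{JL}, these components are pairings of spaces of dimension $r$, by Theorem \ref{rank}. So they are non-degenerate.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MT4}]
Let $T$ be large, and let $\lam$ have the properties in Lemma \ref{density}, with $\eps=1/100$. Then \eqref{large} holds with $\delta=1/10$, and (1) follows as in the previous proof.

For (2), let $\chi$ be a character of $\Gamma^-_\wp$ of order $p^n$. The prime-to-$p$ part of $m(\lam\chi)$ is $m/m_p$, and its $p$-part is $\gg p^n/m_p$. Thus
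\[
m(\lam\chi)\gg T^{0.97}p^n,\qquad Q(\lam\chi)\ll Tp^{n+1}.
\]
As $p$ is fixed, $\lam\chi$ satisfies \eqref{large} for every $n\ge0$. Proposition \ref{analytic} and Corollary \ref{crit} complete the proof.
\end{proof}

\end{document}
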